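\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tT}{\widetilde T}
\numberwithin{equation}{section}
\title{Black-bounces without topology change:\\ formation and geodesic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Vaidya-type black-bounce
\[
ds^2=-\left(1-\frac{2m(v)}{\sqrt{r^2+a^2}}\right)dv^2+2\,dv\,dr+(r^2+a^2)\,d\Omega^2
\]
can form from Minkowski space or from a static star. Its whole future half, including both asymptotic ends, embeds isometrically in a smooth, globally hyperbolic spacetime with Cauchy surfaces $\R^3$ and bounded curvature invariants. The second end is produced by a de Sitter phase. If $a-2m(v)$ eventually stops changing sign, this spacetime is causally geodesically complete exactly when it has no event horizon, and exactly when the equation $8a^3y''+(a-2m(v))y=0$ is oscillatory. For $a-2m=c/v^2$ the condition is $c>2a^3$. The results are kinematical, and no matter model is assumed.

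\medskip\noindent
{\sc Keywords:} black-bounce; gravitational collapse; wormhole formation; global hyperbolicity; geodesic completeness.
\end{abstract}

\section{Introduction}

The black-bounce of Simpson and Visser~\cite{SV} replaces the Schwarzschild singularity by spheres of minimal radius $a>0$. Simpson, Mart\'in-Moruno and Visser~\cite{SMV} made this geometry dynamical by letting the mass depend on a null time. In ingoing form their metric is
\begin{equation}\label{E:bb}
ds^2=-f\,dv^2+2\,dv\,dr+\Sigma^2d\Omega^2,\qquad
\Sigma=\sqrt{r^2+a^2},\qquad f=1-\frac{2m(v)}{\Sigma},
\end{equation}
with $v,r\in\R$. The outgoing form is obtained by $r\to-r$. The hypersurface $r=0$ is a timelike wormhole throat while $2m<a$, and a spacelike bounce while $2m>a$. Reference~\cite{SMV} describes transitions between these regimes and leaves two problems open.
\begin{enumerate}
\item \emph{Formation.} The throat is present even for $m=0$, so (\ref{E:bb}) cannot start from flat space or from a star. The authors propose letting $a$ depend on time too.
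\item \emph{Global structure.} Carter--Penrose diagrams are drawn for certain monotone mass functions, but a general analysis is judged not to be viable.
\end{enumerate}

Later work points to an obstruction to formation. Carballo-Rubio, Di Filippo, Liberati and Visser~\cite{CDLV} argue that it would turn a Cauchy surface $\R^3$ into $\R\times S^2$, which global hyperbolicity forbids~\cite{Geroch}. One can join the static black-bounce to a collapsing body~\cite{PPS,Gingrich}, and related dust bounces occur in holonomy-corrected gravity~\cite{AB}, but the body then replaces one side of the geometry. Wormholes have been obtained from a pre-existing black hole by means of shells~\cite{Koga}, and by surgery at the price of closed timelike curves~\cite{Pisana}. Mazza~\cite{Mazza} derives (\ref{E:bb}) from modified field equations, with a throat that is always present. On the second problem, the quasi-local horizons of evolving black-bounces were studied in~\cite{YH,McNutt}.

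Here we address both problems. Throughout, $m(v)\ge0$ is smooth, and $m$ and each of its derivatives are bounded. By a \emph{static star} we mean a smooth metric on $\R^4$ of the form
\begin{equation}\label{E:star}
g_\star=F_\star(X)\,(-dT^2+dX^2)+R_\star(X)^2d\Omega^2,\qquad X=|\vec X|,\qquad F_\star>0,
\end{equation}
which for large $X$ is the Schwarzschild metric of mass $m_\star\geq0$, with $X$ the tortoise coordinate. The Minkowski metric $\eta$ is included.

\begin{theorem}[Formation]\label{T:1}
For every $a>0$, every such $m(v)$ and every static star, there is a smooth, spherically symmetric spacetime $(M,g)$ with the following properties.
\begin{enumerate}
\item[(a)] It coincides with the star before some advanced time.
\item[(b)] For some $v_0$ it contains an isometric copy of the whole region $\max\{v,v-r\}\ge v_0$ of (\ref{E:bb}).
\item[(c)] It is globally hyperbolic, with Cauchy surfaces diffeomorphic to $\R^3$.
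\item[(d)] Every scalar polynomial in the Riemann tensor and its covariant derivatives is bounded.
\item[(e)] Every causal geodesic is past complete. It is also future complete, unless $v\to+\infty$ along it.
\end{enumerate}
\end{theorem}

A translation of $v$ gives $v_0$ any desired value. The slices $v-r=\text{const}\ge v_0$ carry the metric $(1+2m/\Sigma)dr^2+\Sigma^2d\Omega^2$. They are complete, spacelike and have two asymptotic ends. The obstruction is avoided because they are not Cauchy surfaces of $M$.

We say that $M$ has \emph{no event horizon} if from every point there is a future-directed causal curve on which $r\to+\infty$. A linear second-order equation is \emph{oscillatory} if its solutions have arbitrarily large zeros.

\begin{theorem}[Completeness]\label{T:2}
Suppose that $2m(v)\le a$ for all large $v$, or that $2m(v)\ge a$ for all large $v$. For the spacetime constructed in Theorem~\ref{T:1}, the following are equivalent.
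\begin{enumerate}
\item[(i)] All timelike and null geodesics are complete.
\item[(ii)] All radial null geodesics are complete.
\item[(iii)] There is no event horizon.
\item[(iv)] The following equation is oscillatory:
\begin{equation}\label{E:osc}
y''+q(v)\,y=0,\qquad q(v)=\frac{a-2m(v)}{8a^3}.
\end{equation}
\end{enumerate}
The implication (iii)$\Rightarrow$(i) holds without the sign assumption.
\end{theorem}

Several ingredients are borrowed. Krasnikov~\cite{Krasnikov} showed that non-compact slices can change topology in singularity-free, stably causal spacetimes, and S\'anchez~\cite{Sanchez} gave globally hyperbolic cosmologies whose slices do so. Growing a new universe from a de Sitter region goes back to~\cite{Sato,FMM}, and representing an end by an inverted puncture goes back to~\cite{BL}. The link between Riccati equations and oscillation is classical~\cite{Hartman}. To our knowledge, the embedding of the exact two-ended geometry and the completeness criterion are new.

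Section~\ref{S:basics} collects the geodesic equations and builds the spacetime, and Section~\ref{S:einstein} examines its stress-energy. Section~\ref{S:global} contains the global arguments. Section~\ref{S:models} applies the theorems to particular histories, and Section~\ref{S:discussion} discusses their scope. The curvature bound (d) is proved in the appendix.

\section{Geometric basics}\label{S:basics}

\subsection{Metrics in ingoing form}

Consider a general metric
\begin{equation}\label{E:FR}
ds^2=-F(v,r)\,dv^2+2\,dv\,dr+R(v,r)^2d\Omega^2 .
\end{equation}
The coordinate $v$ never decreases along future-directed causal curves. The radial null geodesics are the lines $v=\text{const}$ and the solutions of
\begin{equation}\label{E:ray}
dr/dv=F/2 .
\end{equation}
We call the latter \emph{rays}, and say that a ray \emph{escapes} if $r\to+\infty$ along it.

Take a causal geodesic with affine parameter $\lambda$ and angular momentum $L$, and let $\delta=1$ if it is timelike and $\delta=0$ if it is null. Write a dot for $d/d\lambda$ and put $E=F\dot v-\dot r$. The Euler--Lagrange equations and the normalization are
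\begin{equation}\label{E:geo}
\ddot v=-\frac{F_r}{2}\dot v^2+\frac{L^2R_r}{R^3},\qquad
\dot E=\frac{F_v}{2}\dot v^2-\frac{L^2R_v}{R^3},\qquad
F\dot v^2-2\dot v\dot r=\delta+\frac{L^2}{R^2}.
\end{equation}

\begin{lemma}\label{L:finite}
Suppose that $F$, $1/R$ and the first derivatives of $F$ and $\ln R$ are bounded. If $v$ is bounded along a causal geodesic defined on a finite affine interval, then the geodesic extends beyond that interval.
\end{lemma}

\begin{proof}
Since $v$ is monotone, $\int|\dot v|\,d\lambda<\infty$. We have $|\ddot v|\le C|\dot v|\cdot|\dot v|+C$, so Gronwall's inequality bounds $\dot v$. Then $\dot E$, $E$ and $\dot r=F\dot v-E$ are bounded, as is the angular speed $|L|/R^2$. The geodesic therefore stays in a compact subset of the tangent bundle.
\end{proof}

We first note that a time-dependent $a$ cannot by itself solve the formation problem. The bivector tangent to the spheres is an eigenvector of the Riemann tensor, viewed as an operator on bivectors, with eigenvalue
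\begin{equation}\label{E:k}
k=\frac{1-2R_vR_r-FR_r^2}{R^2}.
\end{equation}
If $R^2=r^2+a(v)^2$, then $k=1/a(v)^2$ at $r=0$, whatever $F$ is. Bounded traces of the first six powers of the operator would bound its characteristic polynomial, and hence its eigenvalues. So some curvature invariant is unbounded whenever $a(v)$ rises continuously from zero. The throat has to appear at a non-zero radius.

\subsection{Construction of the spacetime}\label{S:construction}

Choose any length as the unit. On $\R^4$ put $U=T-X$ and $V=T+X$, and let
\begin{equation}
M=\{U<0\},\qquad S=\{U<0<V\}\subset M .
\end{equation}
Thus $M$ is $\R^4$ with the solid future light cone of the origin removed. The origin will become spatial infinity of the second universe.

Fix three smooth functions of one variable:
\begin{itemize}
\item An odd function $h$ on $\R\setminus\{0\}$, with $h'>0$, such that $h(y)=-1/y$ for $|y|\le\frac12$ and $h(y)=y$ for $|y|\ge2$.
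\item A convex function $\psi$, with $\psi(y)=-y$ for $y\le-1$ and $\psi(y)=0$ for $y\ge1$. It obeys $-1\le\psi'\le0$ and $\psi\ge\max\{0,-y\}$.
\item A non-decreasing function $\chi$, with $\chi(y)=0$ for $y\le3$ and $\chi(y)=1$ for $y\ge4$.
\end{itemize}
On $S$ define
\begin{equation}
u=h(U),\quad v=h(V),\quad t=\frac{v+u}{2},\quad x=\frac{v-u}{2},\quad \tau=v+\psi(x).
\end{equation}
The pair $(u,v)$ ranges over all of $\R^2$. The function $\tau$ is non-decreasing in $U$ and increasing in $V$, and
\begin{equation}\label{E:tau}
\tau\ge\max\{v,t\},\qquad \tau=v\ \text{ for }x\ge1,\qquad \tau=t\ \text{ for }x\le-1 .
\end{equation}
Setting $\tau=-\infty$ for $V\le0$ extends it to a continuous map $M\to[-\infty,\infty)$. We now prescribe the metric on three open subsets of $M$.

\paragraph{The star.} On $O_1=\{U<-3,\ V<3\}$ take $g_1=g_\star$.

\paragraph{The inflating region.} Let $O_2=\{U>-\frac12,\ V<\frac12,\ \tau<3\}$ and $s=-UV$. On $O_2\cap S$ the coordinates are related by an inversion:
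\begin{equation}\label{E:inv}
t=\frac Ts,\qquad x=-\frac Xs<-2,\qquad \frac{\eta}{s^2}=-dt^2+dx^2+x^2d\Omega^2 .
\end{equation}
Put $b(t)=1+\psi(t+1)$, so that $b=-t$ for $t\le-2$ and $b=1$ for $t\ge0$. On $O_2$ take
\begin{equation}\label{E:g2}
g_2=\frac{\eta}{s^2\,b(t)^2}\quad(V>0),\qquad\qquad g_2=\frac{\eta}{T^2}\quad(V\le0).
\end{equation}
As $V\to0^+$ with $U<0$ we have $t\to-\infty$, and so $s\,b(t)=-T$ near $V=0$. Hence $g_2$ is smooth.

\paragraph{The bounce.} Choose smooth positive functions $F_0,R_0$ on $\R$, with $(F_0,R_0)=(F_\star,R_\star)$ for $x\ge1$ and $(F_0,R_0)=(1,-x)$ for $x\le-1$. If $g_\star=\eta$, take $F_0\equiv1$. Define $r\in\R$ by $dr=F_0(x)\,dx$, with $r=R_\star$ in the vacuum exterior. On $S$ let $g_3$ be the metric (\ref{E:FR}) with
\begin{equation}\label{E:g3}
R^2=(1-\chi)R_0^2+\chi\,\Sigma^2,\qquad
F=(1-\chi)F_0+\chi\left(1-\frac{2m(v)}{R}\right),\qquad \chi=\chi(\tau).
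\end{equation}
For $\tau\le3$ this is $-F_0\,du\,dv+R_0^2\,d\Omega^2$, and for $\tau\ge4$ it is exactly (\ref{E:bb}). We use $g_3$ on $O_3=\{\tau>2\}$.

For large $|r|$ we have $R_0=|r|+\text{const}$, and $\tau$ is linear in $(v,r)$. So $R/\Sigma$ lies between positive constants, and each derivative of $R^2$ is $O(\Sigma^2)$. It follows that
\begin{equation}\label{E:bounds}
F,\ \ 1/R,\ \text{ and every $(v,r)$-derivative of $F$ and of $\ln R$, are bounded on }S.
\end{equation}

\begin{lemma}\label{L:glue}
The metrics $g_i$ agree on the overlaps of the sets $O_i$, and the set $K_0=M\setminus(O_1\cup O_2\cup O_3)$ is compact.
\end{lemma}

\begin{proof}
The sets $O_1$ and $O_2$ are disjoint. If $u\le-3$ and $v\le2$, then $\tau\le2+\psi(5/2)=2$. So on $O_1\cap O_3$ we have $2<V<3$. There $(u,v)=(U,V)$, $x=X>1$ and $\tau<3$, which gives $g_3=g_\star$. On $O_2\cap O_3$ we have $x<-2$ and $2<t=\tau<3$, so both metrics equal (\ref{E:inv}).

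A point of $K_0$ has $\tau\le2$, hence $V\le2$, and hence $U\ge-3$. Since it is not in $O_2$, either $U\le-\frac12$ or $V\ge\frac12$. In the second case $v\ge-2$ and $t\le2$, so $u\le6$ and $U\le-\frac16$. Thus $K_0$ is a closed subset of the compact set $\{-3\le U\le-\frac16,\ V\le2\}\subset M$.
\end{proof}

Let $\zeta:M\to[0,1]$ be smooth and spherically symmetric, equal to $1$ near $K_0$, with compact support $K\subset\{\tau<3,\ U>-4\}$. Define
\begin{equation}\label{E:g}
g=\zeta\,g_\star+(1-\zeta)\,g_i\ \text{ on }O_i,\qquad g=g_\star\ \text{ on }K_0 .
\end{equation}
Where $\tau\le3$, each metric on the right is smooth and has the form $-N^2dU\,dV+R^2d\Omega^2$. It is thus the sum of $-N^2dT^2$ and a Riemannian metric on the slices of constant $T$, also at the centre. Convex combinations preserve this form, so $g$ is a smooth Lorentzian metric. We orient it so that $T$ increases to the future in that region.

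For $V\le-4$ we have $g=g_\star$. For $\tau\ge4$ the metric is (\ref{E:bb}), and $\tau-\max\{v,v-r\}$ is bounded. This proves parts (a) and (b) of Theorem~\ref{T:1}.

\section{Einstein tensor and energy conditions}\label{S:einstein}

We read $G_{ab}/8\pi$ as an effective stress-energy tensor. In $O_1\setminus K$ it is that of the star, and for $\tau\ge4$ it is the one found in~\cite{SMV}.

In $O_2\setminus K$ the metric is de Sitter for $V\le0$. For $V>0$ it is a spatially flat Friedmann metric, with conformal time $t$ and scale factor $1/b(t)$. Its Hubble rate is $-b'$, so its density and pressure obey
\begin{equation}
8\pi\varrho=3b'^2\ge0,\qquad 8\pi(\varrho+\mathcal P)=2bb''\ge0 .
\end{equation}
The inflation that creates the second end therefore satisfies the weak energy condition. It is over by $t=0$.

In the layer $3<\tau<4$ the parameters $a$ and $m$ are switched on. Outside the star $\tau=v$ and $R^2=r^2+\chi(v)a^2$. Writing $\mu=(1-\chi)m_\star+\chi m$, the formulae of the appendix give an ingoing flux
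\begin{equation}
G_{vv}=\frac{2\mu'-a^2\chi''}{r^2}+O(r^{-3}),\qquad r\to+\infty .
\end{equation}
We claim no energy condition in this layer or in $K$.

Some violation cannot be avoided. Along any radial null geodesic with tangent $k^a$, the Raychaudhuri equation reads
\begin{equation}\label{E:ray2}
G_{ab}k^ak^b=-2\ddot R/R ,
\end{equation}
where $R$ is the areal radius. If the geodesic comes in from infinity and runs out into the second end, then $R$ is not concave, so the null energy condition fails somewhere on it. This agrees with the obstacle to making a universe found by Farhi and Guth~\cite{FG}.

\section{Global causal structure}\label{S:global}

\subsection{Global hyperbolicity}

On all of $S$ the metrics $g$ and $g_3$ have the same radial null directions. By (\ref{E:bounds}), the solutions of (\ref{E:ray}) exist for all $v\in\R$.

Every ray, followed to the past, reaches $\{\tau\le3\}$. If it did not, then for $v<2$ it would have $\psi(x)>1$, and so $x<-1$. But there $F\le1$ and $d\tau/dv=1-F/2\ge\frac12$, which forces $\tau\to-\infty$. Once in $\{\tau\le3\}$ the ray is a line of constant $U$, and it remains in that set at all earlier times.

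Label each ray by this constant, and call the label $\tU$. Put $\tU=U$ for $V\le0$. Every negative label occurs, because each line of constant $u$ lies in $\{\tau<3\}$ for very negative $v$. The flow of (\ref{E:ray}) consists of diffeomorphisms, so $(\tU,V)$ are smooth double-null coordinates. They equal $(U,V)$ on $\{\tau\le3\}$, which includes a neighbourhood of the centre. Their range is
\begin{equation}
D=\{\tU<0,\ V\ge\tU\},
\end{equation}
whatever the mass function.

Along a future-directed causal curve, $\tU$ and $V$ do not decrease and $\tT=(\tU+V)/2$ strictly increases. Parametrized by $\tT$, such a curve is uniformly Lipschitz on compact sets. It therefore has an endpoint whenever $(\tU,V)$ converges to a point of $D$.

Consider an inextendible causal curve. If $\tT$ were bounded below, then $(\tU,V)$ would converge in the past to a point of $D$. If $\tT\le-1$ throughout, then $(\tU,V)$ would converge in the future to a point with $\tU\le\tT\le-1$, again in $D$. So the curve crosses $\{\tT=-1\}$ exactly once. This hypersurface is a copy of $\R^3$, which proves part (c).

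\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[gray!25] (0,4) .. controls (0.6,4.1) and (0.85,4.05) .. (1.2,3.7)
 -- (2.45,2.45) -- (3.5,3.5) -- (1.5,5.5) -- cycle;
\draw[thick] (0,0) -- (3.5,3.5) -- (1.5,5.5) -- (0,4) -- cycle;
\draw[dashed] (0,1.4) -- (2.8,4.2);
\draw (0,2.2) .. controls (1.3,3.3) and (1.0,3.9) .. (0,3.5);
\draw[fill=white] (0,4) circle (0.05);
\node at (0.4,3.1) {$K$};
\node at (0.7,1.3) {$g_\star$};
\node at (1.6,4.5) {$\tau\ge4$};
\node[left] at (0,1.9) {centre};
\node[left] at (0,3.8) {inflation};
\node[below right] at (1.8,1.8) {$\tU=-\infty$};
\node[above left] at (0.8,4.8) {$\tU=0$};
\node[above right] at (2.4,4.6) {$V=+\infty$};
\end{tikzpicture}
\caption{Schematic Carter--Penrose diagram of $M$. The shaded region carries the metric (\ref{E:bb}), and $\tU=0$ is future null infinity of the second universe. The dashed line is the event horizon $\tU=U_H$, which is absent if $U_H=0$.}
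\label{F:1}
\end{figure}

A ray escapes exactly when $r>2\sup m$ at some $v\ge4$. At fixed $v$ the coordinate $r$ decreases with $\tU$. So the escaping rays are those with $\tU<U_H$, for some $U_H\in(-\infty,0]$. No causal curve overtakes the ray through its initial point, so there is no event horizon if and only if every ray escapes. The diagram in Figure~\ref{F:1} therefore serves for all mass functions.

\subsection{Geodesics with advanced time bounded above}

We now prove part (e). By the monotonicity of $\tau$, the set $\{\tau\le3\}$ contains its own causal past. Each end of an inextendible causal geodesic thus lies eventually in $\{\tau\le3\}$ or eventually in $\{\tau>3\}$. Suppose that such an end has finite affine length.

At a past end, $\tT\to-\infty$, and so $\tU\to-\infty$. For $\tU\le-4$ the condition $\tau\le3$ is equivalent to $V\le3$. If the end lies in $\{\tau>3\}$, then $v$ is bounded, which contradicts Lemma~\ref{L:finite}. Otherwise the end lies in the star. There $F_\star\dot T$ is conserved and $\inf F_\star>0$, so $T$ stays bounded, which is again a contradiction.

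At a future end in $\{\tau\le3\}$ we have $V\le3$. So $(U,V)$ converges, necessarily to a point $(0,V_\infty)$ outside $D$, with $V_\infty\ge0$. If $V_\infty>0$, then $\tau\ge t\to\infty$, which is excluded. Hence $V\le0$ throughout and the geodesic approaches the origin, near which $g=\eta/T^2$. In this metric $\dot T^2=\delta T^2+CT^4$ for a constant $C\ge0$, so $T=0$ is at infinite affine distance.

The only case left is a future end in $\{\tau>3\}$, and there Lemma~\ref{L:finite} forces $v\to+\infty$. Together with the appendix, this proves Theorem~\ref{T:1}. \qed

\subsection{The late-time criterion}

We turn to Theorem~\ref{T:2}. The implication (i)$\Rightarrow$(ii) is trivial. By part (e), the remaining arguments take place at large $v$, where the metric is (\ref{E:bb}). There
\begin{equation}\label{E:fr}
f\le1,\qquad f_r=\frac{2mr}{\Sigma^3},\qquad f_{rr}=\frac{2m(a^2-2r^2)}{\Sigma^5},
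\end{equation}
and all three functions are bounded.

A future-directed causal geodesic on which $v$ is not constant has $\dot v>0$. Use $v$ as its parameter, write a prime for $d/dv$, and put $p=d\lambda/dv$ and $W=\delta+L^2/\Sigma^2$. Then (\ref{E:geo}) gives
\begin{equation}\label{E:rp}
r'=\tfrac12f-\tfrac12Wp^2,\qquad p'=\tfrac12f_r\,p+\tfrac12W_r\,p^3 .
\end{equation}
Note that $W$ is bounded and $|W_r|\le W/a$. Rays are the case $W=0$. A geodesic with $v\to\infty$ is incomplete exactly when $\int^\infty p\,dv<\infty$.

We use the standard comparison principle: if $\rho'\ge\frac12f(v,\rho)$, then a ray that starts on the graph of $\rho$ stays on or below it.

\paragraph{Proof of (iii)$\Rightarrow$(i), for any mass function.}
Suppose that a causal geodesic is incomplete, so that $v\to\infty$ as $\lambda\to\lambda_*<\infty$. We shall find a ray that does not escape.

Where $r\ge0$, equations (\ref{E:geo}) and (\ref{E:fr}) give $\ddot v\le L^2/a^3$. Since $v$ is unbounded, there must be times $v_n\to\infty$ with $r(v_n)<0$. On $[v_n,v_n+1]$ we have $r\le\frac12$, because $r'\le\frac12$. The integral of $p$ over these intervals tends to zero. Hence
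\begin{equation}\label{E:liminf}
\liminf_{v\to\infty}\,(r+p)\le\tfrac12 .
\end{equation}

Next, $P=Wp$ satisfies $P'=\frac12(fW_r+f_rW)p$, so $|P'|\le Cp$. Since $p$ is integrable, $P$ is bounded. Let $B=\sup|f_{rr}|$, and choose a constant
\[
A>\sup\left(\frac W2+\frac{P}{2a}\right)+\frac B4 .
\]
Choose $\lambda_1$ so close to $\lambda_*$ that $\sigma=A(\lambda-\lambda_1)$ stays in $[0,1]$ on $[\lambda_1,\lambda_*)$. Put $\rho=r+\sigma p$. Using $\sigma'=Ap$, equation (\ref{E:rp}) and Taylor's theorem, we obtain
\begin{equation}
\rho'-\tfrac12f(v,\rho)\ \ge\ p^2\left(A-\frac W2+\frac{\sigma W_r\,p}{2}-\frac{B\sigma^2}{4}\right)\ \ge\ 0 .
\end{equation}
The ray through the point of the geodesic at $\lambda_1$ thus stays on or below $\rho\le r+p$. By (\ref{E:liminf}) it does not escape.

\paragraph{The case $2m\ge a$ at late times.}
Here $q\le0$, so (\ref{E:osc}) is not oscillatory. We show that (ii) and (iii) fail too.

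We have $f\le1-a/\Sigma\le r^2/(2a^2)$. By comparison, a ray with $r<0$ at a late time obeys $r\le-4a^2/(v-v_1)$ from then on, for some constant $v_1$. So it does not escape. It is also bounded below, because $f>0$ for $|r|>2\sup m$.

The function $|r|/\Sigma^3$ first increases and then decreases with $|r|$. These two bounds on the ray therefore give $|r|/\Sigma^3\ge(4+o(1))/(av)$, and so
\begin{equation}
\frac{p'}{p}=-\frac{m|r|}{\Sigma^3}\le-\frac{2+o(1)}{v}.
\end{equation}
Hence $p=O(v^{-3/2})$ and the ray is incomplete. All four statements are false in this case.

\paragraph{The case $2m\le a$ at late times.}
Put $\epsilon=1-2m/a=8a^2q\in[0,1]$. From $f=\epsilon+(1-\epsilon)(1-a/\Sigma)$ we get
\begin{equation}\label{E:fb}
f\ge\max\left\{\epsilon,\ 1-\frac a\Sigma\right\},\qquad
0\le\epsilon+\frac{r^2}{2a^2}-f\le\frac{\epsilon r^2}{2a^2}+\frac{3r^4}{8a^4}.
\end{equation}

Suppose first that (iv) fails. Then (\ref{E:osc}) has a solution that is positive on a half-line. It is concave there, so $y'\ge0$. The function $\rho=-4a^2y'/y\le0$ satisfies
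\[
\rho'=\frac\epsilon2+\frac{\rho^2}{4a^2}\ge\frac12f(v,\rho).
\]
So some ray stays in $r\le0$, and (iii) fails.

It remains to show that if (iii) fails, then so do (ii) and (iv). Let $\bar r(v)$ be a ray that does not escape. By (\ref{E:fb}) it is eventually non-decreasing, and its limit must be $0$. Let $r(v)<\bar r(v)\le0$ be a second ray, which then also tends to $0$. Put $z=-r/(4a^2)>0$, so that $z'=-f/(8a^2)$. The first inequality in (\ref{E:fb}) gives $(1/z)'\ge1+o(1)$ and $z'\le-q$. Hence
\begin{equation}\label{E:z}
\int_v^\infty q\ \le\ z(v)\ \le\ \frac{1+o(1)}{v}.
\end{equation}

\emph{The lower ray is incomplete.} For small $|r|$, equation (\ref{E:fr}) gives $f_{rr}\ge(1-\epsilon)/(2a^2)$. At late times the gap $d=\bar r-r$ therefore obeys
\[
\frac{d'}{d}\ge\frac12f_r(v,r)+\frac{(1-\epsilon)\,d}{8a^2}.
\]
On the lower ray $p'/p=\frac12f_r(v,r)$, so
\begin{equation}
\left(\frac pd\right)'\le-\frac{(1-\epsilon)\,p}{8a^2}.
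\end{equation}
As $p/d>0$, the function $(1-\epsilon)p$ is integrable. Moreover $p$ is non-increasing because $r<0$, and $\epsilon$ is integrable by (\ref{E:z}). So $\epsilon p$ is integrable too. Thus $\int^\infty p\,dv<\infty$, and (ii) fails.

\emph{The equation is not oscillatory.} By (\ref{E:fb}) and (\ref{E:z}), the function $e=z'+z^2+q$ satisfies $0\le e\le C(qv^{-2}+v^{-4})$. Summing (\ref{E:z}) over dyadic intervals shows that $v^{1/2}q$ is integrable. We may therefore define
\[
\omega(v)=v^{-5/2}\int_v^\infty w^{5/2}e(w)\,dw,\qquad 0\le\omega=o(v^{-5/2}).
\]
For $\xi=z+\omega$ and large $v$,
\begin{equation}
\xi'+\xi^2+q=\omega\left(2z+\omega-\frac{5}{2v}\right)\le0 .
\end{equation}
The positive function $Y=\exp\int\xi$ thus solves $Y''+\hat q\,Y=0$, with $\hat q=-\xi'-\xi^2\ge q$. By Sturm's comparison theorem, $Y$ would have to vanish on any interval bounded by two large zeros of a non-trivial solution of (\ref{E:osc}). So (iv) fails, and Theorem~\ref{T:2} is proved. \qed

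This subsection used only the metric (\ref{E:bb}). In view of Lemma~\ref{L:finite}, the same criterion decides the \emph{future} completeness of the original spacetime of~\cite{SMV}.

\section{Physical models}\label{S:models}

\subsection{Models with an event horizon}

\paragraph{Collapse from flat space.}
Take $g_\star=\eta$, and let $2m(v)\ge\sqrt{a^2+16}$ for $v\ge4$. Then $f(v,4)\le0$, so an escaping ray has $r>4$ for all $v\ge4$. Since $F\le1$, it has $r>7/2$ for $3\le v\le4$, and hence $\tU<-4$. Both $K$ and the inflating region are therefore hidden behind the event horizon. The entire exterior is flat for $V\le3$, and afterwards has the metric
\begin{equation}
ds^2=-\left(1-\frac{2\chi(v)m(v)}{\sqrt{r^2+\chi(v)a^2}}\right)dv^2+2\,dv\,dr+\left(r^2+\chi(v)a^2\right)d\Omega^2 .
\end{equation}
This is the form proposed in~\cite{SMV}, with both parameters time dependent. That proposal can thus describe everything visible from outside, although by (\ref{E:k}) it cannot be used down to $r=0$.

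\paragraph{A permanent black-bounce.}
Let $m\to m_\infty>a/2$. By Theorem~\ref{T:2} the spacetime is incomplete. The late rays with $r<0$ tend to $r=-r_h$, where $r_h=\sqrt{4m_\infty^2-a^2}$. On them $p=e^{-(\kappa+o(1))v}$, with $\kappa=r_h/(8m_\infty^2)$. Since $\dot r=E$ on a ray, equations (\ref{E:geo}) and (\ref{E:ray2}) give
\begin{equation}
G_{ab}k^ak^b=-\frac{2\ddot\Sigma}{\Sigma}=-\frac{2a^2\dot r^2}{\Sigma^4}+\frac{2r\,m'}{\Sigma^3p^2}.
\end{equation}
If this is bounded, then $\dot\Sigma$ and $\dot r$ are bounded on the finite affine interval, and so $m'=O(p^2)$. A power-law accretion tail therefore produces a parallelly propagated curvature singularity, even though all invariants stay bounded. This is the blueshift effect known from charged black holes~\cite{Hiscock}.

\subsection{Complete models and the threshold}

\paragraph{Star to black-bounce to wormhole.}
Let $2m>a$ on an arbitrarily long interval of times $v>4$, and let $m$ later settle to a constant below $a/2$. During that interval the spheres with $0<r<\sqrt{4m^2-a^2}$ are trapped. At late times $q$ is a positive constant, so $M$ is causally geodesically complete.

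Reference~\cite{CDLV} asks of a singularity-free black hole that it be globally hyperbolic, geodesically complete and asymptotically flat, with a trapped surface and finite curvature invariants. With completeness understood for causal geodesics, this model meets all five requirements. It starts from a star on $\R^3$ and contains an exact two-ended black-bounce phase.

\paragraph{Direct creation of a wormhole.}
Take $g_\star=\eta$ and a constant $m<a/2$. Then flat space develops a permanently traversable wormhole to a new universe. The spacetime is causally geodesically complete and has no event horizon.

\paragraph{Marginal accretion.}
Let $a-2m(v)=c/v^2$ at late times. Then (\ref{E:osc}) is an Euler equation, with solutions $v^\alpha$ where $\alpha(\alpha-1)+c/(8a^3)=0$. It is oscillatory exactly when the exponents are not real. Hence
\begin{equation}
M\text{ is causally geodesically complete}\iff c>2a^3 .
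\end{equation}
For $0<c\le2a^3$ the throat is timelike and $f>0$ everywhere at all late times, yet there is an event horizon. So when $2m(\infty)=a$, the limiting mass does not decide whether a horizon exists. The rate of approach does.

\section{Discussion}\label{S:discussion}

Global hyperbolicity does not prevent a two-ended black-bounce from forming, because the second end can be generated at the future boundary of an inflating region. The restriction that remains concerns late times. In the spacetimes built here, a bounce that persists forever leaves incomplete geodesics. Completeness requires the throat to become and remain open enough for (\ref{E:osc}) to oscillate.

As in~\cite{SMV}, the geometry is prescribed and the stress-energy is read off from it. We have not shown that any particular matter model evolves in this way, and we have not studied stability or spacelike geodesics. The exotic tail of (\ref{E:bb}) extends to spatial infinity, so it is present far out on every Cauchy surface. Finally, if $a-2m$ changes sign at arbitrarily late times, we have proved only that the absence of an event horizon implies completeness.

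\appendix
\section{Curvature tensors and bounds on the invariants}

Write (\ref{E:FR}) as $\gamma+\Pi$, with $\gamma=-F\,dv^2+2\,dv\,dr$ and $\Pi=R^2d\Omega^2$. Use lower-case indices for $\gamma$ and upper-case indices for $\Pi$. Up to symmetries, the non-zero Riemann components are
\begin{align}
R_{ijkl}&=-\tfrac12F_{rr}\,(\gamma_{ik}\gamma_{jl}-\gamma_{il}\gamma_{jk}),\\
R_{iAjB}&=-R^{-1}(\nabla_i\nabla_jR)\,\Pi_{AB},\\
R_{ABCD}&=k\,(\Pi_{AC}\Pi_{BD}-\Pi_{AD}\Pi_{BC}),
\end{align}
with $k$ as in (\ref{E:k}).

Consider the tensors built from $dv$, $dr$ and $\Pi$ whose coefficients are polynomials in the quantities listed in (\ref{E:bounds}). The Riemann tensor is one of them, and the class is closed under products and contractions. It is also closed under covariant differentiation, since it contains $\nabla dv$ and $\nabla dr$, and in four-dimensional indices
\[
\nabla_c\Pi_{ab}=-\Pi_{ca}\,\partial_b\ln R-\Pi_{cb}\,\partial_a\ln R .
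\]
Every scalar polynomial in the curvature and its derivatives is therefore a polynomial in those quantities. So it is bounded on $O_3\setminus K$.

The same argument applies to the star for $X\ge1$, while the region $X\le1$ is compact up to time translations. This covers $O_1\setminus K$. On $O_2\setminus K$ the metric is de Sitter for $V\le0$ and for $t\le-2$, and is flat for $t\ge0$. In between, each invariant is a continuous function of $t\in[-2,0]$ alone. Finally, $K$ is compact and $g$ is smooth. These four sets cover $M$, which proves part (d) of Theorem~\ref{T:1}.

\end{document}
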